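\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Approximate subgroups of branch groups]{Commensurated approximate subgroups in finitely generated branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\VQ}{\mathrm{VQ}}
\newcommand{\qker}{\mathrm{qker}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\begin{abstract}
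An approximate subgroup $A$ of a group is commensurated if each of its conjugates is covered by finitely many translates of $A$. We classify the commensurated approximate subgroups of every finitely generated branch group. Up to commensurability, the infinite ones correspond bijectively to the finite dimensional invariant spaces of homogeneous quasimorphisms on finite index subgroups. In particular, an approximate subgroup that generates the Grigorchuk group is finite or has a power equal to the whole group. We also deduce that a proper geodesic space on which a branch group quasi-acts coboundedly, but not properly, is quasi-isometric to a Euclidean space.
\end{abstract}
\maketitle

\section{Introduction}
A subset $A$ of a group $G$ is an \textbf{approximate subgroup} if $1\in A=A^{-1}$ and $A^2\subseteq FA$ for some finite $F\subseteq G$. Two subsets of $G$ are \textbf{commensurate} if each is covered by finitely many left translates of the other. An approximate subgroup is \textbf{commensurated} if it is commensurate with each of its conjugates, and it has \textbf{finite index} if it is commensurate with $G$. For subgroups, these are the usual notions. Commensurated approximate subgroups arise as the coarse point stabilizers of cobounded quasi-actions on proper geodesic spaces.

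P. Wesolek \cite{W17} proved that a finitely generated branch group is just infinite exactly when all of its infinite commensurated subgroups have finite index. P.-E. Caprace and A. Le Boudec \cite[Theorem 1.6]{CL23}, with an appendix by D. Francoeur, then showed that each commensurated subgroup of a finitely generated branch group is commensurate with a normal subgroup. Both proofs study totally disconnected completions. An approximate subgroup need not come from such a completion, or from any homomorphism to a locally compact group. In general one only has E. Hrushovski's quasi-homomorphisms \cite{H20}.

We extend both theorems to approximate subgroups. Let $Q(H)$ be the vector space of homogeneous quasimorphisms $H\to\Rb$, and let $\VQ(G)$ be the direct limit, under restriction, of the spaces $Q(H)$ for $H\leq G$ of finite index. The group $G$ acts on $\VQ(G)$ by conjugation. If $W\leq Q(H)$ has a finite basis $\varphi_1,\dots,\varphi_d$, its \textbf{quasi-kernel} is
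\[
\qker(W):=\{h\in H\mid |\varphi_i(h)|\leq r\text{ for all }i\},
\]
where $r$ is large. This is an approximate subgroup, well defined up to commensurability. For a branch group, there is no other source of infinite commensurated approximate subgroups.

\begin{thm}\label{thm:main}
Suppose $G$ is a finitely generated branch group. Then $W\mapsto\qker(W)$ is a bijection from the finite dimensional $G$-invariant subspaces of $\VQ(G)$ to the commensurability classes of infinite commensurated approximate subgroups of $G$. The class of $\qker(W)$ contains a subgroup if and only if $W$ is spanned by virtual homomorphisms to $\Zb$, and in that case it contains a normal subgroup.
\end{thm}

The last sentence recovers the theorems of Wesolek and of Caprace--Le Boudec. We also obtain the approximate form of Wesolek's characterization. The last two conditions in its statement are defined in Section~\ref{sec:qm}.

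\begin{cor}\label{cor:ji}
Suppose $G$ is a finitely generated branch group. Then every commensurated approximate subgroup of $G$ is finite or of finite index if and only if $\VQ(G)=0$. If $G$ is amenable, is torsion, has sparse sections, or is self-replicating and contracting, then this holds if and only if $G$ is just infinite.
\end{cor}

For instance, an infinite approximate subgroup that generates the Grigorchuk group or a Gupta--Sidki group has a power equal to the whole group. Example~\ref{ex:lattice} shows that the second assertion of the corollary fails for general finitely generated branch groups, so quasimorphisms cannot be removed from Theorem~\ref{thm:main}.

The main step needs neither finite generation nor the full branch property.

\begin{thm}\label{thm:weak}
Suppose $G$ is a weakly branch group and $A$ is an infinite approximate subgroup that generates $G$. Then there is a level $n$ such that some power of $A$ contains every commutator of two elements of $\rist_G(n)$. Moreover, for $N:=\rist_G(n)'$, the set $A^2\cap N$ is commensurate with $\qker(W)$ for some finite dimensional $W\leq Q(N)$. If $G$ is amenable or torsion, then some power of $A$ contains a non-trivial normal subgroup of $G$.
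\end{thm}

This leaves undetermined the image of $A$ in $G/N$. One cannot expect to control that image in general, since weakly branch groups can have non-abelian free quotients \cite{P26}. For branch groups, we get a geometric consequence.

\begin{cor}\label{cor:qa}
Suppose a branch group quasi-acts coboundedly on a proper geodesic metric space $X$. Then the quasi-action is proper, or $X$ is quasi-isometric to $\Rb^d$ for some $d\geq 0$.
\end{cor}

\section{Preliminaries}
We write $[a,b]:=aba^{-1}b^{-1}$. Locally compact groups are Hausdorff, and $L^\circ$ is the identity component of $L$.

\subsection{Branch groups}
Let $T$ be a locally finite, spherically homogeneous rooted tree in which every vertex has at least two children. Write $V_n$ for its $n$-th level and $\partial T$ for the compact space of rays from the root. For $G\leq\Aut(T)$, the \textbf{rigid stabilizer} $\rist_G(v)$ consists of the elements fixing every vertex outside the subtree below $v$. Put $\rist_G(n):=\prod_{v\in V_n}\rist_G(v)$, and let $\st_G(n)$ be the pointwise stabilizer of $V_n$.

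\begin{defn}
A group $G\leq \Aut(T)$ that is transitive on every level is \textbf{weakly branch} if every $\rist_G(v)$ is non-trivial. It is \textbf{branch} if every $\rist_G(n)$ has finite index.
\end{defn}

An infinite group is \textbf{just infinite} if its non-trivial normal subgroups have finite index. Throughout, we abbreviate
\[
N_v:=\rist_G(v)',\qquad N_n:=\rist_G(n)'=\prod_{v\in V_n}N_v.
\]
The next lemma is well known. Part (1) is the double commutator argument of \cite{G00}, and part (4) is due to M. Ab\'ert \cite{A06}.

\begin{lem}\label{lem:wb}
Suppose $G$ is weakly branch and $1\neq g\in G$.
\begin{enumerate}[(1)]
\item For some $n$, every commutator of $\rist_G(n)$ is a product of $4|V_n|$ conjugates of $g^{\pm1}$. Hence every non-trivial normal subgroup contains $N_n$ for all large $n$.
\item For every $n$, the element $g$ has infinitely many conjugates under $N_n$. Hence no non-trivial normal subgroup is virtually abelian.
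\item No $N_n$ fixes a point of $\partial T$.
\item Every finite dimensional linear representation of $G$ is trivial on $N_n$ for all large $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Say $g$ moves $v\in V_n$. For $a,b\in\rist_G(v)$ we have $[a,b]=[[a,g],b]$, a product of four conjugates of $g^{\pm1}$. Conjugate this over $V_n$ and multiply.

(2) An element that moves a vertex $w$ commutes with no non-trivial element of $\rist_G(w)$. It follows that each $\rist_G(v)$ is non-abelian, and then that each $N_v$ is infinite. If $g$ moves a vertex $w$ of level at least $n$, its conjugates by elements of $N_w\leq N_n$ are pairwise distinct.

(3) The fixed set is closed, proper and $G$-invariant, and $G$ acts minimally on $\partial T$.

(4) Choose non-commuting $a_v,b_v\in\rist_G(v)$ for $v\in V_n$. The element $b_w$ commutes with $a_v$ exactly when $v\neq w$, so in a faithful representation the matrices $a_v$ are linearly independent. This is impossible for large $n$. Now apply (1) to the kernel.
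\end{proof}

\subsection{Approximate subgroups and quasimorphisms}\label{sec:approx}
Let $A$ be an approximate subgroup of $G$. Its powers are approximate subgroups commensurate with $A$, so $A$ is commensurated if it generates $G$. Conversely, suppose $A$ is commensurated and $S$ is a finite symmetric set. Since $As=s(s^{-1}As)$, the set $A\cup S$ is an approximate subgroup commensurate with $A$.

For a subgroup $R\leq G$, each set $tA\cap R$ lies in one translate of $A^2\cap R$. The sets $A^k\cap R$ with $k\geq 2$ are therefore pairwise commensurate approximate subgroups. Each $A\cap tR$ likewise lies in one translate of $A^2\cap R$, so these sets are commensurate with $A$ when $R$ has finite index.

We need one fact about abelian groups.

\begin{thm}[Schreiber \cite{S73}; see also \cite{F19}]\label{thm:schreiber}
Every approximate subgroup of $\Zb^m$ is at finite Hausdorff distance from a linear subspace of $\Rb^m$.
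\end{thm}

A map $\varphi:H\to\Rb$ is a \textbf{quasimorphism} if its \textbf{defect} $D(\varphi):=\sup_{g,h}|\varphi(gh)-\varphi(g)-\varphi(h)|$ is finite. It is \textbf{homogeneous} if $\varphi(h^k)=k\varphi(h)$ for all $h\in H$ and $k\in\Zb$. We use the following standard facts; see \cite[Chapter 2]{C09}. The homogenization $h\mapsto\lim_k\varphi(h^k)/k$ of a quasimorphism $\varphi$ is within $D(\varphi)$ of $\varphi$ and has defect at most $4D(\varphi)$. A homogeneous quasimorphism $\varphi$ is conjugation invariant, additive on commuting elements, and bounded by $D(\varphi)$ on commutators. It is a homomorphism if $H$ is amenable, and it is zero if $H$ is torsion.

Restriction to a finite index subgroup is injective on $Q(H)$. A finite dimensional subspace of $\VQ(G)$ lies in $Q(H)$ for some finite index normal subgroup $H$. In particular, $G$ has finite orbits on $\VQ(G)$.

Let $W\leq Q(H)$ have basis $\varphi=(\varphi_1,\dots,\varphi_d)$, and give $\Rb^d$ the maximum norm. In the definition of $\qker(W)$, we take $r\geq 1+\max_iD(\varphi_i)$. If $\|\varphi(g)-\varphi(h)\|\leq 1$, then $g^{-1}h\in\qker(W)$. Therefore:
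\begin{equation}\label{eq:cover}
\parbox{0.82\textwidth}{A subset of $H$ is covered by finitely many translates of $\qker(W)$ if and only if $\varphi$ is bounded on it.}
\end{equation}
It follows that $\qker(W)$ is an approximate subgroup. Its commensurability class is unchanged if we change $r$ or the basis, or restrict $W$ to a finite index subgroup.

\begin{lem}\label{lem:qker}
The set $\varphi(H)$ is coarsely dense in $\Rb^d$. If $W_1,W_2\leq Q(H)$ are finite dimensional and have commensurate quasi-kernels, then $W_1=W_2$.
\end{lem}
\begin{proof}
Choose $h_1,\dots,h_d$ whose images form a basis of $\Rb^d$. Then $\varphi(h_1^{z_1}\cdots h_d^{z_d})$ stays at bounded distance from $\sum_i z_i\varphi(h_i)$, which proves the first claim. If $\chi\in W_2\setminus W_1$, the first claim for $W_1+\Rb\chi$ gives a set on which every element of $W_1$ is bounded and $\chi$ is unbounded. By \eqref{eq:cover}, the quasi-kernels are not commensurate.
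\end{proof}

\subsection{Locally compact models}
Our substitute for the Schlichting completion is the following theorem. K. Krupi\'nski and A. Pillay give a second proof in \cite[Section 3]{KP23}.

\begin{thm}[Hrushovski, {\cite[Theorem 4.2]{H20}}]\label{thm:model}
Suppose $A$ is an approximate subgroup that generates $G$. Then there are a locally compact group $M$, a compact symmetric conjugation invariant set $\Delta\subseteq M$, and a map $f:G\to M$ such that:
\begin{enumerate}[(i)]
\item $f(gh)\in f(g)f(h)\Delta$ for all $g,h\in G$;
\item each $f(A^k)$ is relatively compact;
\item the preimage of each compact set is contained in some $A^k$.
\end{enumerate}
\end{thm}

We use two results from structure theory. First, if $U/U^\circ$ is compact, then $U$ has a largest compact normal subgroup, and the quotient is a Lie group with finitely many components (Gleason--Yamabe). Second, suppose a compactly generated, totally disconnected, locally compact group has a dense set of elements with relatively compact conjugacy class. Then it has a compact open normal subgroup with abelian quotient. This combines theorems of R. M\"oller \cite{M03} and V. U\v{s}akov \cite{U63}; see \cite[Section 3.1]{CL23}.

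Compact invariant sets are also analyzed in \cite[Section 5]{H20}. We prove the statement in the form we need.

\begin{lem}\label{lem:error}
Suppose a locally compact group $K$ is topologically generated by a compact conjugation invariant set $\Delta$. Then $K$ has a largest compact subgroup $P$, and $K/P\simeq\Rb^a\times\Zb^b$ for some $a,b\geq0$.
\end{lem}
\begin{proof}
The group $K$ is compactly generated. By the structure of compactly generated locally compact abelian groups, it suffices to find a compact normal subgroup with abelian quotient. The elements of $\grp{\Delta}$ have relatively compact conjugacy classes, so $K$ has an open normal subgroup $K_1$ with $K_1/K^\circ$ compact and $K/K_1$ abelian. Factor out the largest compact normal subgroup of $K_1$. Now $K$ is a Lie group, $K_1/K^\circ$ is finite, and neither $K_1$ nor $K^\circ$ has a non-trivial compact normal subgroup. We show that $K$ is abelian.

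Let $\mf{k}$ be the Lie algebra, with center $\mf{z}$ and radical $\mf{r}$. The linear span of $\Ad(K)$ in $\mathrm{End}(\mf{k})$ is spanned by $\Ad(\grp{\Delta})$, so $K$ acts on it by conjugation with bounded orbits. This span contains $\mathrm{ad}(\mf{k})\simeq\mf{k}/\mf{z}$. Thus $\mf{k}/\mf{z}$ has an invariant inner product, and it is the direct sum of its center and a compact semisimple ideal. A Levi subalgebra $\mf{s}$ of $\mf{k}$ is then compact and satisfies $[\mf{s},\mf{r}]\subseteq\mf{z}$. As $\mf{s}$ is perfect, $[\mf{s},\mf{r}]=0$. Hence $\mf{s}$ is the Lie algebra of a compact normal subgroup of $K^\circ$, and $\mf{s}=0$.

The group $K^\circ$ is therefore nilpotent. Its maximal compact subgroup is central, hence trivial, so $K^\circ$ is simply connected. For $\delta\in\Delta$ and $Y\in\mf{k}$, the map $t\mapsto[\delta,\exp(tY)]$ is polynomial in exponential coordinates and takes values in the compact set $\Delta\Delta^{-1}$. It is thus constant. We conclude that $K^\circ\simeq\Rb^a$ is central in $K$.

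By Schur's theorem $K_1'$ is finite, hence trivial. The abelian group $K_1$ is the product of $K^\circ$ and a finite group, so $K_1=K^\circ$. For $\delta\in\Delta$, the map $k\mapsto[\delta,k]$ is now a homomorphism $K\to\Rb^a$ with bounded image, so it is trivial. Thus $\Delta$ is central, and $K$ is abelian.
\end{proof}

\section{Completions}
We must first understand homomorphisms from weakly branch groups to locally compact groups. The results of \cite{CL23} place restrictions on the group and its proper quotients, so we argue directly. The induction on the degree of a graph is a device we borrow from Caprace and N. Monod \cite{CM11}.

\begin{prop}\label{prop:graph}
Suppose a weakly branch group $G$ acts faithfully and vertex transitively on a connected locally finite graph $X$. Then the vertex stabilizers are finite.
\end{prop}
\begin{proof}
Suppose not, and take a counterexample $X$ of least degree. Let $L$ be the closure of $G$ in $\Aut(X)$ under pointwise convergence, so that each vertex stabilizer $L_x$ is compact and open. Closures are taken in $L$. For $J\leq L$, put $J_x:=J\cap L_x$, and call $J$ \emph{free} if every $J_x$ is trivial.

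As $X$ is connected, $J$ fails to be free exactly when some $J_x$ moves a neighbor of $x$. If $J$ is also normalized by $G$, this happens at every $x$, so the simple graph $J\backslash X$ has smaller degree than $X$. The group $G$ acts on $J\backslash X$ transitively with infinite stabilizers, hence not faithfully. Lemma~\ref{lem:wb}(1) yields:
\begin{equation}\label{eq:min}
\parbox{0.82\textwidth}{If $J\leq L$ is normalized by $G$ and is not free, then for all large $m$ we have $N_m\subseteq JL_x$ for every vertex $x$.}
\end{equation}

\emph{Step 1: no $N_v$ is free.} Suppose $N_v$ is free, with $v\in V_k$. It is then discrete and closed, and it is normalized by $S:=\ol{\st_G(k)}$. Fix $1\neq g\in N_v$. The map $s\mapsto sgs^{-1}$ is locally constant on $S$.

Put $Z:=\bigcap_n\ol{\st_G(n)}$, and fix a vertex $x$. Each $\st_G(n)$ is normal of finite index, so it contains an element fixing $x$ and moving a neighbor of $x$. By compactness of $L_x$, so does $Z$. For $z\in Z$ and $n\geq k$, there is $h\in\st_G(n)$ with $[z,g]=[h,g]\in\st_G(n)$. Hence $Z$ centralizes $g$. By \eqref{eq:min}, $N_m\subseteq (L_x\cap S)Z$ for large $m$. As $L_x\cap S$ is compact, $g$ has finitely many conjugates under $N_m$. This contradicts Lemma~\ref{lem:wb}(2).

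\emph{Step 2: a normal subgroup attached to the boundary.} For a ray $\xi=(v_0,v_1,\dots)$, put $Z_\xi:=\bigcap_n\ol{N_{v_n}}$. Put also $N_\infty:=\bigcap_n\ol{N_n}$. We have $gZ_\xi g^{-1}=Z_{g\xi}$ for $g\in G$, and $Z_\xi$ centralizes $\ol{N_w}$ whenever $w$ is not on $\xi$. In particular, $Z_\xi$ and $Z_\eta$ commute for $\xi\neq\eta$. Since $\ol{N_n}$ normalizes $\ol{N_{v_n}}$, the group $N_\infty$ normalizes each $Z_\xi$.

Let $J\leq N_\infty$ be the closed subgroup generated by all the $Z_\xi$. It is normalized by $G$, hence by $L$. Fix a vertex $x$. By Step 1 and transitivity, every level contains a vertex $v$ such that $(N_v)_x$ moves a neighbor of $x$. This property passes to the ancestors of $v$, so it holds along some ray $\xi$. By compactness $(Z_\xi)_x\neq 1$, so $J$ is not free. Fix $m$ as in \eqref{eq:min} for $J$.

\emph{Step 3: for each $\xi$, the groups $Z_\eta$ with $\eta\neq\xi$ topologically generate $J$.} Let $C$ be the closed subgroup that they generate. For $n\geq m$, Lemma~\ref{lem:wb}(3) gives $g_n\in N_n$ with $g_n\xi\neq\xi$. Write $g_n=j_nu_n$ with $j_n\in J$ and $u_n\in L_x$. Then $u_n\in\ol{N_n}$, and
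\[
u_nZ_\xi u_n^{-1}=j_n^{-1}Z_{g_n\xi}\,j_n=Z_{g_n\xi}\leq C.
\]
A cluster point $u\in L_x$ of the sequence $(u_n)$ lies in $N_\infty$. Hence $Z_\xi=uZ_\xi u^{-1}\leq C$, and $C=J$. It follows that each $Z_\xi$ is central in $J$, so $J$ is abelian.

\emph{Step 4: the contradiction.} For $v\in T$, let $D_v$ be generated by the $Z_\eta$ such that $\eta$ does not pass through $v$. This group is centralized by $N_v$. Along any ray, the groups $D_v$ increase, and their union is dense in $J$ by Step 3. Let $J_x^1$ be the open, finite index subgroup of $J_x$ fixing all neighbors of $x$. Every ray thus contains a vertex $v$ such that
\begin{equation}\label{eq:stalk}
J_x=J_x^1\,(J_x\cap D_v).
\end{equation}
This property passes to the descendants of $v$. By compactness of $\partial T$, it holds for all $v\in V_n$, for some $n\geq m$. Conjugating by $G$, it holds for all $v\in V_n$ and all vertices $x$.

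Fix $v\in V_n$ and $g\in N_v$, and put $E_x:=\{[g,j]\mid j\in J_x\}$. As $g$ centralizes $D_v$, equation \eqref{eq:stalk} shows that $E_x\subseteq E_y$ for each neighbor $y$ of $x$. The set $E_x$ is therefore independent of $x$. On the other hand, $g\in JL_x$ and $J$ is abelian, so $g$ normalizes $J_x$ and $E_x\subseteq J_x$. Hence $E_x\subseteq\bigcap_yJ_y=\{1\}$.

We have shown that $N_n$ centralizes $I:=\grp{J_x\mid x\in X}$. The group $I$ is abelian, normal, and not free. Take $r\geq n$ as in \eqref{eq:min} for $I$. Given $g,h\in N_r$ and a vertex $x$, write $g=iu$ and $h=i'u'$ with $i,i'\in I$ and $u,u'\in L_x$. Both $u$ and $u'$ centralize $I$, so $[g,h]=[u,u']$ fixes $x$. As $x$ is arbitrary, $N_r$ is abelian. This contradicts Lemma~\ref{lem:wb}(2).
\end{proof}

\begin{prop}\label{prop:lc}
Suppose a weakly branch group $G$ is a dense subgroup of a non-discrete, compactly generated, locally compact group $L$. Then $N_n$ is relatively compact in $L$ for all large $n$.
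\end{prop}
\begin{proof}
Take an open subgroup $U\leq L$ with $U/L^\circ$ compact. As $L$ is compactly generated, $L/U$ is the vertex set of a connected, locally finite, $L$-invariant graph, namely a Cayley--Abels graph of $L/L^\circ$. The group $G$ is transitive on this graph, and the stabilizer $G\cap U$ is infinite because it is dense in $U$. By Proposition~\ref{prop:graph}, the kernel $U_0$ of the action of $L$ contains $N_n$ for large $n$.

The quotient $U_0/L^\circ$ is compact. Let $P$ be the largest compact normal subgroup of $U_0$. It is normal in $L$, and $U_0/P$ is a Lie group with finitely many components. By Lemma~\ref{lem:wb}(4), applied to the action of $G$ on the Lie algebra, $N_n$ centralizes $(U_0/P)^\circ$ for large $n$. The image of $N_n$ in $U_0/P$ is then virtually abelian, so $G\cap P\neq\{1\}$ by Lemma~\ref{lem:wb}(2). Lemma~\ref{lem:wb}(1) completes the proof.
\end{proof}

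\section{Commensurated approximate subgroups}
We begin with the mechanism that produces quasimorphisms. It applies to any group.

\begin{prop}\label{prop:abelian}
Suppose an approximate subgroup $B$ generates a group $R$ and contains every commutator of $R$. Then $B$ is commensurate with $\qker(W)$ for some finite dimensional $W\leq Q(R)$.
\end{prop}
\begin{proof}
The union of the conjugates of $B$ lies in $B^2$, so we may assume that $B$ is conjugation invariant. Let $|\cdot|$ be the word length for $B$. The metric $d(g,h):=|g^{-1}h|$ is bi-invariant, and $d(gh,hg)\leq 1$. Exchanging two adjacent blocks in a product therefore moves it by at most $1$.

Choose $t_1,\dots,t_m$ with $B^3\subseteq\bigcup_it_iB$, and define $\theta:\Zb^m\to R$ by $\theta(z):=t_1^{z_1}\cdots t_m^{z_m}$. For the standard basis vectors $e_i$ and any $k\in\Zb$, we have $d(\theta(z)t_i^k,\theta(z+ke_i))\leq 1$. Hence
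\begin{equation}\label{eq:theta}
d(\theta(z)\theta(z'),\theta(z+z'))\leq m\quad\text{for all }z,z'\in\Zb^m.
\end{equation}
If $d(\theta(z),g)=\ell\geq 3$, then $g=\theta(z)t_ig'$ for some $i$ and some $g'$ with $|g'|\leq\ell-2$. Thus $d(\theta(z+e_i),g)\leq\ell-1$. By descent, we may choose for each $g\in R$ a vector $z(g)$ with $d(\theta(z(g)),g)\leq 2$.

Put $Y:=\{z\in\Zb^m\mid |\theta(z)|,|\theta(-z)|\leq m+2\}$. If $\theta(z)$ and $\theta(z')$ lie in one translate of $B$, then $z'-z\in Y$ by \eqref{eq:theta}. Every bounded subset of $R$ is covered by finitely many translates of $B$. Using \eqref{eq:theta} again for the converse, we see that $\theta$ is bounded on a subset of $\Zb^m$ if and only if that subset is covered by finitely many translates of $Y$. In particular, $Y$ is an approximate subgroup. By Theorem~\ref{thm:schreiber}, it is at finite Hausdorff distance from a subspace $E\leq\Rb^m$. Thus $\theta$ is bounded on a subset of $\Zb^m$ if and only if the image of that subset in $\Rb^m/E$ is bounded.

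Define $\psi:R\to\Rb^m/E$ by $\psi(g):=z(g)+E$. By \eqref{eq:theta}, the elements $\theta(z(gh)-z(g)-z(h))$ have bounded length, so the coordinates of $\psi$ are quasimorphisms. Moreover, a subset of $R$ is bounded if and only if $\psi$ is bounded on it. Let $W$ be spanned by the homogenizations of the coordinates. In view of \eqref{eq:cover}, the sets $B$ and $\qker(W)$ are commensurate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Take $f:G\to M$ and $\Delta$ as in Theorem~\ref{thm:model}, and put $K:=\ol{\grp{\Delta}}$, a closed normal subgroup of $M$. The compact subgroup $P\leq K$ given by Lemma~\ref{lem:error} is normal in $M$. Passing to $M/P$ preserves (i)--(iii), so we may assume that $K\simeq\Rb^a\times\Zb^b$.

The map $f$ induces a homomorphism $\rho:G\to M/K$. The group $L:=\ol{\rho(G)}$ is compactly generated, since $\rho(A)$ is relatively compact and generates a dense subgroup. If $\rho$ were injective and $L$ discrete, then $A$ would be finite. By Lemma~\ref{lem:wb}(1) or Proposition~\ref{prop:lc}, the group $\rho(N_m)$ is therefore relatively compact for large $m$.

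As $K$ is abelian, $M/K$ acts on $K$ by conjugation, and $\Aut(K)$ embeds in $\mathrm{GL}_{a+b}(\Rb)$. By Lemma~\ref{lem:wb}(4), we may increase $m$ so that $f(N_m)$ centralizes $K$. Choose a compact $C\subseteq M$ with $f(N_m)\subseteq CK$. For $g,h\in N_m$, write $f(g)\in cK$ and $f(h)\in c'K$ with $c,c'\in C$. Both $c$ and $c'$ centralize $K$, so $[f(g),f(h)]=[c,c']$. Property (i) gives $f(1)\in\Delta$ and $f(g^{-1})\in f(g)^{-1}\Delta^2$, whence
\[
f([g,h])\in[c,c']\Delta^7\subseteq CCC^{-1}C^{-1}\Delta^7.
\]
By (iii), one power of $A$ contains every commutator of $N_m$. The set of these commutators is invariant under conjugation by $G$ and contains a non-trivial element. Lemma~\ref{lem:wb}(1) now gives $n$ and $k\geq2$ such that $A^k$ contains every commutator of $\rist_G(n)$.

Put $N:=N_n$. The approximate subgroup $A^k\cap N$ generates $N$, contains every commutator of $N$, and is commensurate with $A^2\cap N$. Proposition~\ref{prop:abelian} supplies the space $W\leq Q(N)$. If $G$ is amenable or torsion, then $W$ consists of homomorphisms. The non-trivial normal subgroup $N'$ then lies in $\qker(W)$, and hence in a power of $A$.
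\end{proof}

\begin{thm}\label{thm:forward}
Suppose $G$ is a branch group and $A$ is an infinite approximate subgroup that generates $G$. Then $A$ is commensurate with $\qker(W)$ for some finite dimensional $W\leq\VQ(G)$.
\end{thm}
\begin{proof}
Take $n$ as in Theorem~\ref{thm:weak}, and put $R:=\rist_G(n)$. As $R$ has finite index, some power of $A$ contains a transversal for $R$. By Schreier's lemma, $B:=A^k\cap R$ generates $R$ for large $k$. For large $k$, the set $B$ also contains every commutator of $R$. It is commensurate with $A$, so Proposition~\ref{prop:abelian} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W\leq Q(H)$ be finite dimensional, with $H$ normal of finite index. The set $\qker(W)$ contains all commutators of $H$, so it is infinite by Lemma~\ref{lem:wb}. By Lemma~\ref{lem:qker}, its commensurability class determines $W$. Since $g\,\qker(W)g^{-1}$ is a quasi-kernel of $gW$, it follows that $\qker(W)$ is commensurated if and only if $W$ is $G$-invariant. Our map is thus well defined and injective.

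Suppose $A$ is an infinite commensurated approximate subgroup. Adding a finite symmetric generating set, we may assume that $A$ generates $G$. Theorem~\ref{thm:forward} then shows that the map is surjective.

If an invariant space $W\leq Q(H)$ is spanned by homomorphisms to $\Zb$, then their common kernel is a normal subgroup of $G$ commensurate with $\qker(W)$. Conversely, suppose $\qker(W)$ is commensurate with a subgroup $O$. Then $O$ is infinite and commensurated. For a finite symmetric generating set $S$, joining $gO$ to $gsO$ for all $g\in G$ and $s\in S$ makes $G/O$ a connected locally finite graph. By Proposition~\ref{prop:graph}, $O$ contains some $N_n$.

Put $R:=\rist_G(n)$, and let $W_0$ be spanned by the homomorphisms $R\to\Zb$ that vanish on $O\cap R$. The group $R/N_n$ is finitely generated abelian, so $O\cap R$ has finite index in their common kernel. Thus $O$ is commensurate with $\qker(W_0)$, and $W=W_0$.
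\end{proof}

Recall that a \textbf{quasi-action} of $G$ on a metric space $X$ assigns to the elements $g\in G$ quasi-isometries $x\mapsto gx$ with uniform constants, in such a way that $d((gh)x,g(hx))$ and $d(1x,x)$ are uniformly bounded. It is \textbf{cobounded} if an orbit is coarsely dense. It is \textbf{proper} if $\{g\mid d(gx,x)\leq r\}$ is finite for all $x$ and $r$.

\begin{proof}[Proof of Corollary~\ref{cor:qa}]
Let $G$ be the group, fix $x\in X$, and put
\[
A:=\{g\in G\mid d(gx,x)\leq r\text{ and }d(g^{-1}x,x)\leq r\}.
\]
For large $r$, the Milnor--\v{S}varc argument shows that $A$ generates $G$, and that $g\mapsto gx$ is a quasi-isometry for the word metric of $A$. We may also assume that $d(gx,hx)\leq1$ implies $g^{-1}h\in A$. Since balls in $X$ are compact, $A$ is then an approximate subgroup.

If $A$ is finite, the quasi-action is proper. Otherwise, Theorem~\ref{thm:forward} gives a finite index subgroup $R$ and a basis $\varphi:R\to\Rb^d$ of a space $W$ such that $A$ is commensurate with $\qker(W)$. By \eqref{eq:cover}, a subset of $R$ is bounded in the word metric if and only if $\varphi$ is bounded on it. The map $\varphi$ is additive up to bounded error, and its image is coarsely dense by Lemma~\ref{lem:qker}. Hence $\varphi$ is a coarse equivalence. As $R$ is coarsely dense in $G$, the geodesic spaces $X$ and $\Rb^d$ are coarsely equivalent, and so they are quasi-isometric.
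\end{proof}

\section{Quasimorphisms}\label{sec:qm}
We now turn to the space $\VQ(G)$. We do not determine it for all branch groups, but we show that it vanishes for two large classes of just infinite branch groups that need not be torsion.

Label the vertices of $T$ by words. The \textbf{section} $g|_v$ of $g\in\Aut(T)$ is defined by $g(vu)=g(v)\,g|_v(u)$. A group $G$ has \textbf{sparse sections} if, for each $g\in G$, the proportion of $v\in V_n$ with $g|_v\neq1$ tends to $0$ as $n\to\infty$. It suffices to check this on generators. It holds for spinal groups and for groups generated by automata of polynomial activity.

A group $G$ acting on a regular tree is \textbf{self-replicating} if all sections of its elements lie in $G$ and $\{g|_v\mid g\in G,\ gv=v\}=G$ for every $v$. It is \textbf{contracting} if there is a finite set $\mathcal{N}\subseteq G$ that contains, for each $g\in G$, all sections of $g$ at sufficiently deep vertices.

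The proof below starts from the familiar use of commuting conjugates to shrink the defect; compare \cite{BIP08}.

\begin{prop}\label{prop:vanish}
Suppose $G$ is a finitely generated just infinite branch group that has sparse sections, or is self-replicating and contracting. Then $\VQ(G)=0$.
\end{prop}
\begin{proof}
Let $\varphi\in Q(H)$ with $H$ of finite index. By Lemma~\ref{lem:wb}(2), every finite index subgroup of $G$ has finite abelianization. It thus suffices to show that $\varphi$ is a homomorphism or is bounded. Below, $C$ denotes constants that depend only on $G$, $H$ and $\varphi$.

Fix $n$. For $v\in V_n$, put $R_v:=H\cap\rist_G(v)$ and $H^v:=\{h|_v\mid h\in H,\ hv=v\}$. The product of the $R_v$ has finite index in $H$. Taking sections therefore identifies $R_v$ with a finite index normal subgroup of $H^v$.

The $H$-orbit of $v$ has size $m\geq|V_n|/|G:H|$. Multiplying together one conjugate for each vertex of the orbit gives a homomorphism $a\mapsto\hat a$ from $R_v$ to $H$ with $\varphi(\hat a)=m\varphi(a)$. Hence $\varphi|_{R_v}$ has defect at most $D(\varphi)/m$. It is also invariant under conjugation by $H^v$. For a transversal of $R_v$ in $H^v$, with representatives denoted by a bar, average $\varphi(\ol{hs}^{\,-1}hs)$ over all $s$ in the transversal, and then homogenize. This extends $\varphi|_{R_v}$ to $\varphi_v\in Q(H^v)$ with
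\[
D(\varphi_v)\leq C/|V_n|.
\]
Passing to a power that lies in $\prod_vR_v$, we see that $\varphi(h)=\sum_v\varphi_v(h|_v)$ for $h\in\st_H(n)$.

Choose a base vertex in each $H$-orbit on $V_n$. For $v\in V_n$, let $o(v)$ be the base vertex of its orbit, choose $t_v\in H$ with $t_vo(v)=v$, and put $\tau_v:=t_v|_{o(v)}$. Define
\[
c(h,v):=\tau_{hv}^{-1}\,h|_v\,\tau_v\in H^{o(v)},\qquad \Phi(h):=\sum_{v\in V_n}\varphi_{o(v)}(c(h,v)).
\]
Let $\varepsilon(h)$ be the proportion of $v\in V_n$ with $c(h,v)\neq1$. Since $c(gh,v)=c(g,hv)c(h,v)$, we have
\begin{equation}\label{eq:Phi}
|\Phi(gh)-\Phi(g)-\Phi(h)|\leq C\varepsilon(h).
\end{equation}
Conjugation invariance of $\varphi$ gives $\Phi=\varphi$ on $\st_H(n)$. Taking a power of $h$ in $\st_H(n)$ and using \eqref{eq:Phi}, we obtain
\begin{equation}\label{eq:close}
|\varphi(h)-\Phi(h)|\leq C\varepsilon(h).
\end{equation}

Suppose $G$ has sparse sections. Declare $v$ and $hv$ equivalent whenever $h\in H$ and $h|_v=1$. We can choose the $t_v$ so that $\tau_v$ is constant on each equivalence class. Then $h|_v=1$ implies $c(h,v)=1$, so $\varepsilon(h)\to0$ as $n\to\infty$. By \eqref{eq:Phi} and \eqref{eq:close}, $\varphi$ is a homomorphism.

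Suppose $G$ is self-replicating and contracting. Each $H^v$ is then one of the finitely many subgroups of $G$ of index at most $|G:H|$. Let $F$ be a finite set containing a left transversal for each of these subgroups. We can choose the $t_v$ so that $\tau_v\in F$. Given $h$, all the $c(h,v)$ lie in the finite set $F^{-1}\mathcal{N}F$ once $n$ is large. Each element of $H^{o(v)}\cap F^{-1}\mathcal{N}F$ has a positive power that is a product of commutators of $H^{o(v)}$. There are only finitely many elements and subgroups to consider, so $|\varphi_{o(v)}(c(h,v))|\leq C\,D(\varphi_{o(v)})$. Hence $|\Phi(h)|\leq C$, and $\varphi$ is bounded by \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ji}]
The finite index approximate subgroups correspond to $W=0$. As $G$ has finite orbits on $\VQ(G)$, the first assertion follows from Theorem~\ref{thm:main}.

If $G$ is not just infinite, some $G/N_n$ is an infinite, finitely generated, virtually abelian group, so $\VQ(G)\neq0$. If $G$ is just infinite, it has no non-zero virtual homomorphism to $\Rb$. This gives $\VQ(G)=0$ when $G$ is amenable or torsion, and Proposition~\ref{prop:vanish} covers the other cases.
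\end{proof}

It remains to see that being just infinite does not suffice in general. The construction uses directed automorphisms in the manner of P. Neumann \cite{N86} and D. Segal \cite{S01}. It also averages a quasimorphism along a cocycle, as J.-M. Gambaudo and \'E. Ghys do in \cite{GG04}.

\begin{prop}\label{prop:embed}
Suppose $\Gamma$ is an infinite, finitely generated, residually finite group whose finite index subgroups have finite abelianization. Then $\Gamma$ embeds in a finitely generated just infinite branch group $G$ such that the restriction map $Q(G)\to Q(\Gamma)$ is surjective.
\end{prop}
\begin{proof}
\emph{The tree.} Fix a word length $|\cdot|$ on $\Gamma$, with balls $B(r)$. Let $\Lambda$ be a finite index normal subgroup, and let $\delta$ be the diameter of $\Gamma/\Lambda$. Then $\Lambda$ is generated by elements of length at most $2\delta+1$. If $B(r)$ injects into $\Gamma/\Lambda$, packing balls along a geodesic gives $|\Gamma:\Lambda|\geq(\delta+1)|B(r)|/(2r+1)$. The group $\Gamma$ is not virtually cyclic, so $|B(r)|/r$ is unbounded.

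We can therefore choose finite index normal subgroups $\Gamma=\Gamma_0>\Gamma_1>\cdots$ with trivial intersection, and finite symmetric generating sets $S_n\subseteq\Gamma_n\setminus\{1\}$, such that $S_n\cup\{1\}$ injects into $\Gamma_n/\Gamma_{n+1}$ and
\[
\sum_n\frac{\ell_n}{|\Gamma:\Gamma_n|}<\infty,\qquad\text{where }\ell_n:=\max_{s\in S_n}|s|.
\]
Extend $S_n\cup\{1\}$ to a transversal $X_n$ for $\Gamma_n/\Gamma_{n+1}$ that is connected under the adjacency $x\sim sx$ for $s\in S_n$. Note that $|X_n|\geq3$. A depth first search lists $X_n$ as $x_1=1,x_2,\dots$ with $\sum_i|x_{i+1}x_i^{-1}|\leq2\ell_n|X_n|$. The involutions
\[
\sigma_{n,1}:=(x_1\,x_2),\quad\sigma_{n,2}:=(x_1\,x_2)(x_3\,x_4)\cdots,\quad\sigma_{n,3}:=(x_2\,x_3)(x_4\,x_5)\cdots
\]
generate $\sym(X_n)$, and each satisfies
\begin{equation}\label{eq:short}
\sum_{y\in X_n}|\sigma_{n,i}(y)y^{-1}|\leq4\ell_n|X_n|.
\end{equation}

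Let $T_n$ be the tree of words $y_n\cdots y_k$ with $y_j\in X_j$. Identify such a word with the coset $y_n\cdots y_k\Gamma_{k+1}$. The group $\Gamma_n$ acts on $T_n$ by left multiplication, transitively on levels and freely on the boundary. Its first level sections lie in $\Gamma_{n+1}$. The group $\sym(X_n)$ acts on $T_n$ by permuting the first letter.

\emph{The group.} Define involutions $t_{n,i}\in\Aut(T_n)$ recursively as follows. The element $t_{n,i}$ fixes the first level, has section $t_{n+1,i}$ at $x_1$ and section $\sigma_{n+1,i}$ at $x_2$, and has trivial sections at the other letters. Put
\[
G_n:=\grp{\Gamma_n,\ \sym(X_n),\ t_{n,1},\ t_{n,2},\ t_{n,3}},\qquad G:=G_0.
\]
Each $G_n$ is finitely generated with finite abelianization, and $G_n\leq G_{n+1}\wr\sym(X_n)$.

By Schreier's lemma, $G_{n+1}$ is generated by the first level sections of the $t_{n,i}$ and of the elements $s\in S_n$. Each $t_{n,i}$ has trivial section at $x_3$, and each $s\in S_n$ has trivial section at $x_1$. Multiplying $s$ on the left by an element of $\sym(X_n)$, we can make it fix the first level without changing its sections. Thus each of our non-trivial generators $g$ of $G_{n+1}$ equals $u|_x$, for some $u\in\st_{G_n}(1)$ with $u|_y=1$ at another letter $y$.

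The commutator $[u,(x\,y)]$ has section $g$ at $x$ and is supported below $\{x,y\}$. Conjugating by $\sym(X_n)$, we find that for any $x\neq y$, the elements of $G_n'\cap\st_{G_n}(1)$ supported below $\{x,y\}$ realize all of $G_{n+1}$ as sections at $x$. Taking commutators for two pairs $\{x,y\}$ and $\{x,z\}$ yields
\[
(G_{n+1}')^{X_n}\leq G_n''.
\]
By induction, $\rist_G(n)\geq(G_n')^{V_n}$, and so $N_n\geq(G_{n+1}')^{V_{n+1}}$. The last group has finite index in $G_{n+1}\wr\sym(V_{n+1})$, which contains $G$. Hence $G$ is branch, and it is just infinite by Lemma~\ref{lem:wb}(1).

\emph{The quasimorphisms.} Suppose a permutation $\sigma\in\sym(X_n)$ is applied at a vertex $w\in V_n$ of $T_0$. Below the vertex $wy$, it agrees with the element $w\sigma(y)y^{-1}w^{-1}$ of $\Gamma$. The automorphism $t_{0,i}$ fixes the ray $111\cdots$, and it applies $\sigma_{n,i}$ at one vertex of each level $n\geq1$. The group $G$ thus preserves each $\Gamma$-orbit in $\partial T_0$. Since $\Gamma$ acts freely, the equation $g\xi=c(g,\xi)\xi$ defines a Borel cocycle $c:G\times\partial T_0\to\Gamma$.

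Let $\psi\in Q(\Gamma)$, and let $\mu$ be the uniform probability measure on $\partial T_0$. There is $C$ with $|\psi(\gamma)|\leq C|\gamma|$ for all $\gamma\in\Gamma$. Conjugation invariance of $\psi$ and \eqref{eq:short} give
\[
\int|\psi(c(t_{0,i},\xi))|\,d\mu(\xi)\leq\sum_{n\geq1}\frac{4C\ell_n}{|\Gamma:\Gamma_n|}<\infty.
\]
For the other generators $g$ of $G$, the function $c(g,\cdot)$ takes finitely many values. By the cocycle identity and the invariance of $\mu$, the integral
\[
\varphi(g):=\int\psi(c(g,\xi))\,d\mu(\xi)
\]
converges for every $g\in G$ and defines a quasimorphism of defect at most $D(\psi)$. It agrees with $\psi$ on $\Gamma$, and so does its homogenization.
\end{proof}

\begin{ex}\label{ex:lattice}
Let $\Gamma$ be a cocompact lattice in $\mathrm{Sp}(2,1)$. It is finitely generated and linear, hence residually finite, and it has property (T). Proposition~\ref{prop:embed} thus applies. As $\Gamma$ is non-elementary hyperbolic, $Q(\Gamma)$ is infinite dimensional \cite{EF97}. The resulting just infinite branch group $G$ therefore has $Q(G)$ infinite dimensional, and every subspace of $Q(G)$ is $G$-invariant.

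By Theorem~\ref{thm:main}, $G$ has continuum many commensurability classes of infinite commensurated approximate subgroups of infinite index, and none of these classes contains a subgroup. Moreover, if $\varphi:G\to\Rb^d$ is a basis of a subspace of $Q(G)$, then $gx:=x+\varphi(g)$ is a cobounded quasi-action on $\Rb^d$ that is not proper. Every $d$ in Corollary~\ref{cor:qa} thus occurs for a single group.
\end{ex}

\end{document}
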